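# A tangent-space proof that $\mathbb C_{\exp}\equiv\mathbb B$ implies $\mathbb C_{\exp}\cong\mathbb B$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirby proved that if the complex exponential field is elementarily equivalent to Zilber's pseudo-exponential field, then the two are isomorphic. His proof needs dimension, irreducibility, rotundity and freeness to be definable in families of varieties. We give a proof that uses none of these definability results. Rotundity and freeness can be read off a single tangent space, where they become conditions on ranks of matrices.

## 1. Statement and previous work

Let $F$ be an algebraically closed field of characteristic zero, and put $G^n=F^n\times(F^\times)^n$, with points $z=(x,y)$. A *variety* is an irreducible Zariski-closed subset $V$ of $G^n$. It is *defined over* a subfield $k$ if its ideal in $F[X,Y]$ is generated by polynomials over $k$. A point $z\in V$ is then *generic over $k$* if every polynomial over $k$ that vanishes at $z$ vanishes on $V$. Equivalently, $\operatorname{td}(z/k)=\dim V$.

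For $M,N\in\operatorname{Mat}_n(\mathbb Z)$ put
$$d_V(M,N)=\dim\{(Mx,y^N):(x,y)\in V\},\qquad\text{where } (y^N)_i=\prod_j y_j^{N_{ij}}.$$
Call $V$ *admissible* if $\dim V=n$ and, for every nonzero $M\in\operatorname{Mat}_n(\mathbb Z)$,
$$d_V(M,M)\ge\operatorname{rk}M,\qquad d_V(M,0)\ge1,\qquad d_V(0,M)\ge1. \tag{1}$$
The first inequality is *rotundity*. The other two are *additive* and *multiplicative freeness*: for $0\ne m\in\mathbb Z^n$, neither $m\cdot x$ nor $\prod_j y_j^{m_j}$ is constant on $V$.

Zilber's axioms for $(F;+,\cdot,0,1,\exp)$, as in [K1], are the following.

1. $F$ is algebraically closed of characteristic zero, and $\exp:(F,+)\to F^\times$ is a surjective homomorphism.
2. The kernel of $\exp$ is $\tau\mathbb Z$ for some transcendental $\tau$.
3. $\delta(x):=\operatorname{td}(x,e^x/\mathbb Q)-\operatorname{ldim}_{\mathbb Q}(x)\ge0$ for every finite tuple $x$.
4. If $a$ is a finite tuple and $V$ is an admissible variety defined over $\mathbb Q(a)$, then $V$ has a point $(x,e^x)$ that is generic over $\mathbb Q(a)$.
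5. For every finite tuple $a$, the set $\operatorname{ecl}(a)$ is countable.

Here $\operatorname{ecl}(a)$ consists of the coordinates of the nonsingular solutions $x\in F^n$ of systems $p_1(x,e^x)=\dots=p_n(x,e^x)=0$, where $n\ge1$ and $p_i\in\mathbb Q(a)[X,Y]$. Nonsingular means that the formal Jacobian determinant with respect to $x$ is nonzero.

By definition, $\mathbb B$ is the unique model of axioms 1–5 of cardinality $2^{\aleph_0}$, up to isomorphism. Its existence and uniqueness are Zilber's categoricity theorem [Z]; a complete proof is in [BK, Theorem 1.2]. The statement below presupposes that theorem, and, like [K1], we take it as given.

**Theorem** (Kirby [K1, Theorem 1]). *If $\mathbb C_{\exp}$ is elementarily equivalent to $\mathbb B$, then it is isomorphic to $\mathbb B$.*

### The previous proof

The only earlier proof I know is Kirby's, which is also the basis of the notes [B]. The difficulty is to transfer axiom 4 from $\mathbb B$ to $\mathbb C_{\exp}$. Kirby shows that the admissible members of any algebraic family form a definable set. For this he uses:

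- **(a)** definability of dimension in families;
- **(b)** definability of irreducibility in families;
- **(c)** definability of rotundity and multiplicative freeness [Z, Theorem 3.2].

The proof of (c) analyses atypical intersections with tori and rests on Ax's theorem [A]; see also [K2, §4.3]. Kirby remarks, without details, that (c) can be replaced by definitions that quantify over $\mathbb Z$. That route keeps (a) and (b). It also needs a formula for $d_V(M,M)$ with $M$ as a variable, although the maps $y\mapsto y^M$ have unbounded degree.

### What is new

We transfer axiom 4 without (a), (b) or (c), and without defining the class of admissible varieties at all. Instead we use an explicit axiom scheme, (E) below, whose hypothesis concerns one Jacobian matrix at one point. Two observations make this work.

- The logarithmic derivative of $y\mapsto y^M$ is the linear map $M$. So on a tangent space, (1) is linear algebra.
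- A point where $n$ equations have Jacobian rank $n$ singles out an irreducible component of dimension $n$. So neither irreducibility nor dimension has to be expressed.

The only geometric theorem used is the Jacobian criterion. We use no property of $\mathbb B$ beyond its definition.

Three short steps are Kirby's and are reproved here: the scheme for axiom 3, the passage from linear independence to genericity, and the verification of axiom 5 in $\mathbb C_{\exp}$ (a result of Zilber). Computing dimensions by derivations is classical. Choosing one point that is general for all $M$ at once also occurs, for another purpose, in [K3, §6].

## 2. Admissibility on a tangent space

In this section $F$ is algebraically closed, of characteristic zero and of infinite transcendence degree. Thus every variety has generic points over each of its finitely generated fields of definition.

For a tuple $f$ of polynomials in $F[X,Y]$ and $z=(x,y)\in G^n$, let
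$$J_f(z)=\left(\ \frac{\partial f_i}{\partial X_j}(z)\ \middle|\ y_j\frac{\partial f_i}{\partial Y_j}(z)\ \right),$$
a matrix with $2n$ columns. If the tuple $p$ generates the ideal of $V$ and $z\in V$, put $T_zV=\ker J_p(z)$. This is the usual tangent space, in the coordinates $(dx,\,dy/y)$. The point $z$ is *smooth* if $\dim T_zV=\dim V$.

**Jacobian criterion** (see [M, Theorems 14.2 and 14.3]). *Suppose $f=(f_1,\dots,f_n)$ vanishes at $z\in G^n$ and $\operatorname{rk}J_f(z)=n$. Then exactly one irreducible component $W$ of $\{f=0\}\subseteq G^n$ contains $z$. It has dimension $n$, and $T_zW=\ker J_f(z)$.*

For a linear subspace $T\subseteq F^n\times F^n$ put
$$d_T(M,N)=\dim\{(Mu,Nv):(u,v)\in T\}.$$
Call $T$ *admissible* if $\dim T=n$ and (1) holds with $d_T$ in place of $d_V$. If $T=\ker J$, then rank–nullity gives
$$d_T(M,N)=\operatorname{rk}\begin{pmatrix}J\\ M\oplus N\end{pmatrix}-\operatorname{rk}J, \tag{2}$$
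where $M\oplus N$ is the block diagonal matrix.

**Lemma.** *A variety $V$ is admissible if and only if $T_zV$ is admissible for some smooth point $z\in V$.*

*Proof.* Let $V$ be defined over a finitely generated field $k$, let $p$ generate its ideal in $k[X,Y]$, and let $z=(x,y)\in V$ be generic over $k$. It suffices to show that $z$ is smooth and that
$$d_{T_wV}(M,N)\ \le\ d_{T_zV}(M,N)\ =\ d_V(M,N)$$
for all smooth $w\in V$ and all $M,N\in\operatorname{Mat}_n(\mathbb Z)$.

Since $k[z]\cong k[X,Y]/(p)$, the map $D\mapsto(u,v)=(Dx,\,Dy/y)$ identifies the $k$-derivations $k(z)\to F$ with $T_zV$. Coordinatewise,
$$D(Mx)=Mu,\qquad D(y^N)/y^N=Nv.$$
So $d_{T_zV}(M,N)$ is the dimension of the space of restrictions of these derivations to $L=k(Mx,y^N)$. In characteristic zero, arbitrary values on a transcendence basis determine a unique derivation. Hence every $k$-derivation $L\to F$ is such a restriction, and the dimension is $\operatorname{td}(L/k)=d_V(M,N)$. Taking $M=N=I$ shows that $z$ is smooth.

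For the inequality, apply (2) to $J_p(w)$ and $J_p(z)$. Both have rank $2n-\dim V$. A minor of the stacked matrix is a polynomial over $k$ in the point, so if it vanishes at $z$ then it vanishes at $w$. ∎

## 3. Proof of the theorem

Say that $x$ is *independent over $a$* if its coordinates are $\mathbb Q$-linearly independent modulo the $\mathbb Q$-span of $a$. Consider the following statements about a model $F$ of axioms 1 and 2, each asserted for all $n\ge1$.

> **(S)** Let $p$ be a finite tuple from $\mathbb Z[X,Y]$ whose zero set in affine $2n$-space has dimension less than $n$. If $p(x,e^x)=0$, then $x$ is $\mathbb Q$-linearly dependent.

> **(E)** Let $f_1,\dots,f_n,g\in F[X,Y]$, and let $a$ be a finite tuple. Suppose some $z\in G^n$ has $f(z)=0$, $g(z)\ne0$ and $\ker J_f(z)$ admissible. Then some $x\in F^n$ independent over $a$ has $f(x,e^x)=0$ and $g(x,e^x)\neq0$.

**Both are first-order schemes.** Write $\forall^{\ker}$ for universal quantification over tuples or matrices whose entries $t$ satisfy $e^t=1$, that is, lie in $\tau\mathbb Z$. Multiplication by $\tau$ affects neither homogeneous linear relations nor the ranks in (1) and (2). Therefore:

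- $x$ is independent over $a$ if and only if $\forall^{\ker}m,l\ (m\cdot x+l\cdot a=0\to m=0)$.
- For an $n\times2n$ matrix $J$, the space $\ker J$ is admissible if and only if $\operatorname{rk}J=n$ and
$$\forall^{\ker}M\ne0\quad \left[\operatorname{rk}\begin{pmatrix}J\\ M\oplus M\end{pmatrix}\ge n+\operatorname{rk}M\ \wedge\ \operatorname{rk}\begin{pmatrix}J\\ M\oplus 0\end{pmatrix}>n\ \wedge\ \operatorname{rk}\begin{pmatrix}J\\ 0\oplus M\end{pmatrix}>n\right].$$

Rank conditions are quantifier-free statements about minors. So (S) is one sentence for each $n$ and $p$. Quantifying over the coefficients of $f$ and $g$, (E) is one sentence for each $n$, each degree bound and each length of $a$. These sentences have no parameters and do not depend on $F$.

**Proposition.** *Let $F$ satisfy axioms 1 and 2. Then axiom 3 is equivalent to* (S). *If axiom 3 holds, then axiom 4 is equivalent to* (E).

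*Proof.* **Axiom 3 ⇔ (S).** If $p$ is as in (S) and $p(x,e^x)=0$, then $\operatorname{td}(x,e^x/\mathbb Q)<n$, so axiom 3 makes $x$ linearly dependent. Conversely, suppose $\delta(x)<0$. Passing to a maximal linearly independent subtuple does not increase $\delta$, so we may assume $x$ is linearly independent. Then (S) fails when $p$ generates the ideal of $(x,e^x)$ over $\mathbb Q$.

Now assume axiom 3. Since $F$ is infinite-dimensional over $\mathbb Q$, axiom 3 gives it infinite transcendence degree. So §2 applies.

**Axiom 4 ⇒ (E).** Let $f,g,a,z$ be as in (E). By the Jacobian criterion, $z$ is a smooth point of a component $W$ of $\{f=0\}$, with $T_zW=\ker J_f(z)$. By the Lemma, $W$ is admissible.

Take a finitely generated field of definition $k$ of $W$ containing $a$ and the coefficients of $g$. Axiom 4 gives $(x,e^x)\in W$ generic over $k$. Then $f(x,e^x)=0$, and $g(x,e^x)\ne0$ because $g(z)\ne0$. For $0\ne m\in\mathbb Z^n$, the function $m\cdot X$ is not constant on $W$, so $m\cdot x\notin k$. Thus $x$ is independent over $a$.

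**(E) ⇒ Axiom 4.** Let $V$ be admissible and defined over $\mathbb Q(a)$. We are free to enlarge $a$. As $\delta$ takes non-negative integer values, we may replace $a$ by a finite extension with least $\delta$. Then $\delta(a,x)\ge\delta(a)$ for every $x$.

By the Lemma, $T_zV$ is admissible for some smooth $z\in V$. This space has codimension $n$, so there are $f_1,\dots,f_n$ in the ideal of $V$ with $\ker J_f(z)=T_zV$. By the Jacobian criterion, the unique component of $\{f=0\}$ through $z$ has dimension $n$. It contains $V$, so it equals $V$. Choose a polynomial $g$ that vanishes on all the other components but not at $z$.

By (E), there is $x$ independent over $a$ with $f(x,e^x)=0$ and $g(x,e^x)\neq0$. Hence $(x,e^x)\in V$, and
$$\operatorname{td}\big(x,e^x/\mathbb Q(a)\big)\ \ge\ \operatorname{td}\big(x,e^x/\mathbb Q(a,e^a)\big)\ =\ n+\delta(a,x)-\delta(a)\ \ge\ n.$$
So $(x,e^x)$ is generic in $V$ over $\mathbb Q(a)$. ∎

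*Proof of the Theorem.* The field $\mathbb C_{\exp}$ satisfies axioms 1 and 2, with $\tau=2\pi i$ transcendental by Lindemann's theorem. It also satisfies axiom 5. Indeed, there are only countably many systems over $\mathbb Q(a)$, and the nonsingular solutions of each are isolated in $\mathbb C^n$ by the inverse function theorem, hence countable in number.

By the Proposition, $\mathbb B$ satisfies (S) and (E). If $\mathbb C_{\exp}\equiv\mathbb B$, then so does $\mathbb C_{\exp}$. By the Proposition again, $\mathbb C_{\exp}$ satisfies axioms 3 and 4. It is therefore a model of axioms 1–5 of cardinality $2^{\aleph_0}$, so $\mathbb C_{\exp}\cong\mathbb B$. ∎

**Remarks.**

1. The Proposition holds for every model of axioms 1 and 2, countable or not. It therefore also reproves Kirby's general result that axiom 4 is first-order expressible modulo axioms 1–3 [K1, §2.3].
2. The formulas for independence and admissibility are universal. So the sentences in (S) are $\forall\exists$ and those in (E) are $\forall\exists\forall$. The isomorphism therefore follows as soon as $\mathbb C_{\exp}$ satisfies the $\forall\exists\forall$-sentences true in $\mathbb B$.
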